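\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools,mathrsfs,esint,hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\ovom}{{\overline\Omega}}
\newcommand{\bd}{{\partial\Omega}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Ent}{\mathcal{H}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\cost}{\mathcal{C}}
\newcommand{\D}{\mathsf{D}}
\newcommand{\ee}{\mathsf{e}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\wto}{\rightharpoonup}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator*{\argmin}{arg\,min}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
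\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Fokker--Planck with Dirichlet data in every dimension]{The Fokker--Planck equation with general Dirichlet data as a gradient flow in every dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the Fokker--Planck equation with positive, spatially varying Dirichlet data is a metric gradient flow on every bounded open set $\Omega\subset\R^d$, for every bounded measurable potential. Its solution is the unique curve of maximal slope with respect to the square root of the Fisher information. If $\Omega$ satisfies Hardy's inequality, the same holds with respect to the descending slope. The solution is also the strong limit, without subsequences, of the modified Jordan--Kinderlehrer--Otto scheme of F.~Quattrocchi, who obtained the gradient-flow property on an interval.

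Under Hardy's inequality we also compute the descending slope of the entropy for the Figalli--Gigli distance. Its square is the Fisher information plus an explicit term that measures concentration at the boundary. The conjectured formula without this term holds for all densities if and only if $d=1$, or $d=2$ and $\Omega$ satisfies Hardy's inequality.
\end{abstract}

\maketitle

\section{Introduction}

We study the boundary-value problem
\begin{equation}\label{eq:fp}
\begin{cases}
\partial_t\rho_t=\dive\bigl(e^{-V}\nabla(\rho_te^V)\bigr)&\text{in }\Omega,\\
\rho_te^V=e^\Psi&\text{on }\bd,\\
\rho_{t=0}=\rho_0,
\end{cases}
\end{equation}
on a bounded open set $\Omega\subset\R^d$. For differentiable $V$, the right-hand side of the equation is $\dive(\nabla\rho_t+\rho_t\nabla V)$. Under no-flux conditions, the equation is the Wasserstein gradient flow of
\[
\E(\rho)\coloneqq\int_\Omega\bigl(\rho\log\rho+(V-1)\rho+1\bigr)\dd x,
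\]
by the work of R.~Jordan, D.~Kinderlehrer, and F.~Otto \cite{JKO}. A.~Figalli and N.~Gigli \cite{FG} introduced a distance $Wb_2$ for which $\bd$ is a reservoir of mass. They showed that the minimizing movements of $\E$ for this distance solve \eqref{eq:fp} with $\Psi=0$.

Building on \cite{FG} and on work of J.~Morales \cite{Mor}, F.~Quattrocchi \cite{Q} treated every Lipschitz $\Psi$ by recording the mass exchanged with the boundary. His states are signed measures $\mu$ on $\ovom$ with total mass zero and $\mu|_\Omega=\rho\dd x\ge0$. His driving functional is
\[
\Ent(\mu)\coloneqq\E(\rho)+\mu_\bd(\Psi),
\]
and, for a transportation cost $\T$ recalled in Section~\ref{sec:prelim}, his scheme is
\begin{equation}\label{eq:jko}
\mu^\tau_{(n+1)\tau}\in\argmin_\mu\Bigl(\Ent(\mu)+\frac{\T^2(\mu^\tau_{n\tau},\mu)}{2\tau}\Bigr),\qquad\mu^\tau_0=\mu_0,\qquad\mu^\tau_t\coloneqq\mu^\tau_{\lfloor t/\tau\rfloor\tau}.
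\end{equation}
He proved three theorems. First, if $V$ is bounded and locally of class $W^{1,p}$ with $p>d$, then subsequences of the scheme converge to solutions of \eqref{eq:fp} \cite[Theorem~1.1]{Q}. Second, if $\Omega$ is an interval and $V\in W^{1,2}$, the limit is a curve of maximal slope \cite[Theorem~1.5]{Q}. Third, in the same one-dimensional setting, the squared descending slope is the Fisher information
\[
\I(\rho)\coloneqq\begin{cases}\displaystyle4\int_\Omega\bigl|\nabla\sqrt{\rho e^V}\bigr|^2e^{-V}\dd x&\text{if }\sqrt{\rho e^V}-e^{\Psi/2}\in W^{1,2}_0(\Omega),\\ \infty&\text{otherwise.}\end{cases}
\]
For $\Psi=0$ this identifies the $Wb_2$-slope of $\E$ \cite[Theorem~1.6]{Q}, a problem left open in \cite{FG}. It is conjectured in \cite{Q} that the identification persists for $d\ge2$.

There are two obstacles in higher dimension. No suitable metric was available: $\T$ violates the triangle inequality, and the distance used in \cite{Q} on an interval degenerates when $d\ge2$ \cite[Proposition~A.1]{Q}. Moreover, the entropy is not geodesically semiconvex, and the substitute argument in \cite{Q} depends on monotone transport maps.

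\subsubsection*{Related literature}
For \emph{constant} boundary data, curves of maximal slope in $Wb_2$ were obtained by D.~Kim, D.~Koo, and G.~Seo \cite{KKS} and by M.~Erbar and G.~Meglioli \cite{EM}. Both papers treat nonlinear diffusion and use the \emph{relaxed} slope. Erbar and Meglioli work on Lipschitz domains, where they also prove a dynamical formula for $Wb_2$, a chain rule, and the bound of the squared slope from below by the Fisher information. M.~Gw\'o\'zd\'z \cite{Gw} ruled out an Evolution Variational Inequality in $Wb_2$ for the Dirichlet heat flow.

For no-flux conditions on smooth nonconvex domains, the slope and the chain rule are studied in \cite{LS,CFM}. J.-B.~Casteras, L.~Monsaingeon, and F.~Santambrogio conjectured a slope formula for sticky-reflecting diffusion \cite[Conjecture~2]{CMS}. Remark~\ref{rmk:sticky} disproves it for $d\ge3$.

\subsection*{Our contribution}
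Throughout, $\Omega$ is any nonempty bounded open set, $V\in L^\infty(\Omega)$, and $\Psi$ is Lipschitz on $\ovom$. A \emph{density} is a function $\rho\in L^1_+(\Omega)$ with $\int\rho\log\rho<\infty$. A set of densities has \emph{bounded entropy} if these integrals are bounded above on it. We set $\delta\coloneqq\dist(\cdot,\bd)$ and call $\Omega$ a \emph{Hardy set} if
\[
\int_\Omega\frac{g^2}{\delta^2}\dd x\le C\int_\Omega|\nabla g|^2\dd x\qquad\text{for all }g\in W^{1,2}_0(\Omega).
\]
Bounded open subsets of $\R$, Lipschitz domains, and simply connected planar domains are Hardy sets; see \cite{Anc}.

\subsubsection*{Convergence of the modified JKO scheme}
On a rough boundary we have no bound on the total variation of the accumulated flux. We therefore regard states as functionals on Lipschitz functions. They form a space $\X$, defined in Section~\ref{sec:prelim}, that contains the finite-entropy states of \cite{Q}. Given $\mu_0\in\X$ with density $\rho_0$, the \emph{lift} of a solution of \eqref{eq:fp} is
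\begin{equation}\label{eq:lift}
\mu_t(\varphi)\coloneqq\mu_0(\varphi)-\int_0^t\!\!\int_\Omega e^{-V}\nabla(\rho_se^V)\cdot\nabla\varphi\dd x\dd s,\qquad\varphi\in\Lip(\ovom).
\end{equation}

\begin{theorem}\label{thm:jko}
Let $\mu_0\in\X$ have density $\rho_0$.
\begin{enumerate}
\item Problem \eqref{eq:fp} has exactly one weak solution $(\rho_t)_{t\ge0}$. It is continuous in $L^1(\Omega)$ and has bounded entropy. Let $(\mu_t)$ be its lift.
\item Each step of \eqref{eq:jko} has exactly one minimizer.
\item As $\tau\to0$, locally uniformly in $t\ge0$, the densities $\rho^\tau_t$ converge to $\rho_t$ in $L^1(\Omega)$, $\Ent(\mu^\tau_t)\to\Ent(\mu_t)$, and $\mu^\tau_t(\varphi)\to\mu_t(\varphi)$ for each $\varphi\in\Lip(\ovom)$.
\item $\sqrt{\rho^\tau e^V}\to\sqrt{\rho e^V}$ in $L^2_{\rm loc}((0,\infty);W^{1,2}(\Omega))$. Moreover, $\rho^\tau\to\rho$ in $L^1_{\rm loc}((0,\infty);L^q(\Omega))$ for every $q\in[1,\infty)$ with $q(d-2)\le d$.
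\end{enumerate}
\end{theorem}

Compared with \cite[Theorem~1.1]{Q}, no derivative of $V$ and no subsequence is needed. The boundary part and the gradients converge too, and the range $q<d/(d-1)$ grows to the Sobolev range.

\subsubsection*{Curve of maximal slope}
Let $K$ be a set of densities with bounded entropy, and let $\X_K$ consist of the states with density in $K$. In \eqref{eq:DK} we define $\D_K$ by minimizing the Benamou--Brenier action \cite{BB} among curves in $\X_K$.

\begin{theorem}\label{thm:gf}
Let $\rho_t,\mu_t$ be as in Theorem~\ref{thm:jko}, and let $K$ have bounded entropy and contain every $\rho_t$.
\begin{enumerate}
\item $\D_K$ is a distance on $\X_K$ with values in $[0,\infty]$, and $\sqrt\I$ is a strong upper gradient of $\Ent$. The curve $(\mu_t)$ is the unique curve of maximal slope for $\Ent$ with respect to $\sqrt\I$ that starts at $\mu_0$.
\item It is also the unique such curve with respect to the descending slope $|\partial_{\D_K}\Ent|$ in each of the following cases:
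\begin{enumerate}
\item $\Omega$ is a Hardy set and $K=\{\rho:\int\rho\log\rho<R\}$;
\item $\Omega$ is arbitrary and $K=\{\rho:|\log\rho+V|\le R\}$ with $R\ge\|\Psi\|_\infty$.
\end{enumerate}
\item If $\Psi=0$ and $\Omega$ is a Hardy set, then $(\rho_t)$ is the unique curve of maximal slope from $\rho_0$ for $\E$, the distance $Wb_2$, and the descending slope. On the punctured unit disc in $\R^2$, with $V=\Psi=0$ and $\rho_0=2$, no such curve exists.
\end{enumerate}
\end{theorem}

Case (a) covers every initial datum once $R$ is large, and its metric does not involve $V$ or $\Psi$. In case (b) it suffices that $\rho_0\in K$. Some restriction on the densities is necessary for a nondegenerate distance; see Appendix~\ref{sec:app}.

\subsubsection*{The slope}
For a density $\rho$ put $u\coloneqq\rho e^{V-\Psi}$ and
\[
\B(\rho)\coloneqq\limsup_{\tau\downarrow0}\frac2\tau\int_{\{u>2\}}\Bigl(\log u-\frac{\delta^2}{2\tau}\Bigr)_+\rho\dd x.
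\]
The descending slope $|\partial_\T\Ent|(\mu)$ depends only on the density $\rho$ of $\mu$. For $\Psi=0$ it equals $|\partial_{Wb_2}\E|(\rho)$.

\begin{theorem}\label{thm:slope}\leavevmode
\begin{enumerate}
\item On every $\Omega$, the functional $\I$ is the $L^1$-lower semicontinuous envelope of $|\partial_\T\Ent|^2$.
\item If $\I(\rho)<\infty$ and $(\sqrt u-1)/\delta\in L^2(\Omega)$, then
\begin{equation}\label{eq:formula}
|\partial_\T\Ent|^2(\rho)=\I(\rho)+\B(\rho).
\end{equation}
On a Hardy set, \eqref{eq:formula} holds for every density.
\item The identity $|\partial_\T\Ent|^2=\I$ holds for all densities if and only if $d=1$, or $d=2$ and $\Omega$ is a Hardy set. In every other case there is a density with $\I(\rho)<\infty$ and infinite slope.
\end{enumerate}
\end{theorem}

Thus the conjecture of \cite{Q} is true on planar Hardy sets and false on all other sets of dimension $d\ge2$, including the unit ball of $\R^3$.

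Two cases remain open, both on sets that are not Hardy. We do not compute the slope when $(\sqrt u-1)/\delta\notin L^2$. For unbounded $\log\rho_0$ we obtain only Statement~(1) of Theorem~\ref{thm:gf}.

\subsection*{Plan of the work}
Section~\ref{sec:formal} motivates $\D_K$ and $\B$. Section~\ref{sec:prelim} contains the definitions, and Section~\ref{sec:prop} the properties of $\T$ and $\D_K$. Theorems~\ref{thm:jko}, \ref{thm:slope}, and~\ref{thm:gf} are proved in Sections~\ref{sec:jko}, \ref{sec:slope}, and~\ref{sec:gf}, respectively.

\section{Formal derivation}\label{sec:formal}

Nothing in this section is used in the proofs. Let a flux $J$ drive $\mu_t$, and let the mass that reaches $\bd$ be stored there. Then
\[
\frac{\mathrm d}{\mathrm dt}\Ent(\mu_t)=\int_\Omega\nabla(\log\rho+V)\cdot J+\int_\bd(\Psi-\log\rho-V)\,J\cdot\boldsymbol n.
\]
This is controlled by the action $\int|J|^2/\rho$ only if the boundary condition holds, and steepest descent then gives \eqref{eq:fp}. However, a thin layer of very large density conducts mass along $\bd$ at almost no cost. A bound on the entropy excludes such layers, which suggests the definition of $\D_K$.

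Next, let $\sqrt\rho$ have a bump of large height $H$ and radius $r$, at distance about $r$ from $\bd$. Its Fisher information is of order $\iota\coloneqq H^2r^{d-2}$. Sending it to the boundary lowers the entropy by about $H^2r^d\log H$, over a distance of about $Hr^{d/2+1}$. The quotient is $\sqrt\iota\,\log H$. For $d\ge3$ it can be large while $\iota$ is small. The term $\B$ records this effect.

\section{Preliminaries}\label{sec:prelim}

\subsection{Setting and constants}
Let $L\coloneqq\Lip\Psi$, $m\coloneqq e^{\Psi-V}$, and $h(p)\coloneqq p\log p-p+1$. To a density $\rho$ we attach
\[
U\coloneqq\rho e^V,\quad z\coloneqq\sqrt U,\quad u\coloneqq\rho/m,\quad w\coloneqq\sqrt u,\quad\F(\rho)\coloneqq\int_\Omega h(u)\,m\dd x.
\]
Indices on $\rho$ carry over to $U,z,u,w$. Note that $\I(\rho)<\infty$ if and only if $w-1\in W^{1,2}_0(\Omega)$, and then $\I(\rho)=\int|2\nabla w+w\nabla\Psi|^2m$. In that case $\rho\in L^q$ for some $q>1$. Indeed, the Sobolev and Rellich theorems hold for $W^{1,2}_0$ on every bounded open set.

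The symbol $\wto$ denotes weak convergence in $L^1$. A set of bounded entropy is uniformly integrable, so on it this convergence can be tested with $C^\infty_c(\Omega)$. The positive constants $C,c$ may change from line to line. They may depend on whatever is fixed in an argument, but not on the parameter in which a limit is being taken.

\subsection{States and transportation functionals}
A \emph{state} $\mu\in\X$ is a linear functional on $\Lip(\ovom)$ with two properties: $|\mu(\varphi)|\le C\Lip\varphi$, and there is a density $\rho$ such that $\mu(\varphi)=\int\varphi\rho$ whenever $\varphi|_\bd=0$. We set $\mu_\bd(\varphi)\coloneqq\mu(\varphi)-\int_\Omega\varphi\rho$. Then
\begin{equation}\label{eq:split}
\Ent(\mu)=\F(\rho)+\mu(\Psi)+\text{constant}.
\end{equation}

A \emph{plan} from a density $\rho$ to a density $\eta$ is a nonnegative measure $\gamma$ on $\ovom\times\ovom$ that vanishes on $\bd\times\bd$ and whose marginals restrict to $\rho\dd x$ and $\eta\dd x$ on $\Omega$. Its mass is at most $\|\rho\|_1+\|\eta\|_1$. Its cost is $\cost(\gamma)\coloneqq\int|x-y|^2\dd\gamma$. The infimum of the cost over all such plans is $Wb_2^2(\rho,\eta)$ \cite{FG}. For states $\mu,\nu$ with densities $\rho,\eta$, the quantity $\T^2(\mu,\nu)$ of \cite{Q} is the infimum over the plans that satisfy
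\begin{equation}\label{eq:planstate}
\nu(\varphi)-\mu(\varphi)=\int\bigl(\varphi(y)-\varphi(x)\bigr)\dd\gamma,\qquad\varphi\in\Lip(\ovom).
\end{equation}
Given $\mu$, every plan from $\rho$ defines a state $\nu$ through \eqref{eq:planstate}, and $\nu$ is a measure if $\mu$ is. We have
\[
\Ent(\mu)-\Ent(\nu)=\G(\gamma)\coloneqq\F(\rho)-\F(\eta)+\int\bigl(\Psi(x)-\Psi(y)\bigr)\dd\gamma.
\]

Set $\A(\rho,J)\coloneqq\int_\Omega|J|^2/\rho$, with $0/0=0$. A curve of states and vector fields $(\mu_t,J_t)_{t\in[0,T]}$ is \emph{admissible} if its densities have bounded entropy, $\int_0^T\A(\rho_t,J_t)\dd t<\infty$, and
\begin{equation}\label{eq:ce}
\mu_t(\varphi)-\mu_s(\varphi)=\int_s^t\!\!\int_\Omega\nabla\varphi\cdot J_r\dd x\dd r,\qquad s<t,\quad\varphi\in\Lip(\ovom).
\end{equation}
The densities are then weakly continuous in time. For $\mu,\nu\in\X_K$ we define
\begin{equation}\label{eq:DK}
\D_K^2(\mu,\nu)\coloneqq\inf\int_0^1\A(\rho_t,J_t)\dd t,
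\end{equation}
where the infimum runs over the admissible curves in $\X_K$ from $\mu$ to $\nu$.

\subsection{Weak solutions}
A \emph{weak solution} of \eqref{eq:fp} is a curve of densities starting at $\rho_0$ with the following properties on every interval $[0,T]$. It has bounded entropy, $\int_0^T\I(\rho_t)\dd t<\infty$, and
\[
\int_\Omega\varphi\,(\rho_t-\rho_s)\dd x=\int_s^t\!\!\int_\Omega\nabla\varphi\cdot J_r\dd x\dd r\quad\text{for }\varphi\in C_c^\infty(\Omega),\qquad J\coloneqq-e^{-V}\nabla U.
\]
Write $S_\kappa f\coloneqq(f-\kappa)_+-(f+\kappa)_-$. By mollifying $S_\kappa\varphi$ and letting $\kappa\to0$, an identity of this form extends to Lipschitz $\varphi$ that vanish on $\bd$. Hence the lift \eqref{eq:lift} is admissible, and $\A(\rho_t,J_t)=\I(\rho_t)$. Any other distributional solution of $\partial_t\rho+\dive J=0$ that is weakly continuous, with bounded entropy and finite action, lifts in the same way.

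\subsection{Metric gradient flows}
We follow \cite[Chapter~1]{AGS}. The descending slope of $\Ent$ for $\mathsf d$ is
\[
|\partial_{\mathsf d}\Ent|(\mu)\coloneqq\limsup_{\mathsf d(\mu,\nu)\to0}\frac{(\Ent(\mu)-\Ent(\nu))_+}{\mathsf d(\mu,\nu)}.
\]
For $\mathsf d=\T$ this is the upper limit of $\G(\gamma)_+/\sqrt{\cost(\gamma)}$ over plans from $\rho$ as $\cost(\gamma)\to0$. For $\Psi=0$ the same expression gives $|\partial_{Wb_2}\E|(\rho)$.

Let $|\dot\mu_t|$ be the metric derivative. A function $\mathsf g$ is a \emph{strong upper gradient} if $|\Ent(\mu_t)-\Ent(\mu_s)|\le\int_s^t\mathsf g(\mu_r)|\dot\mu_r|\dd r$ along all absolutely continuous curves. A locally absolutely continuous curve on $[0,\infty)$ is a \emph{curve of maximal slope} with respect to $\mathsf g$ if $\Ent(\mu_t)$ agrees a.e.\ with a nonincreasing real function whose derivative is a.e.\ at most $-\frac12|\dot\mu_t|^2-\frac12\mathsf g^2(\mu_t)$.

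\subsection{Entropy and Fisher information}
When $z\in W^{1,2}(\Omega)$ we put $\I^\circ(\rho)\coloneqq4\int|\nabla z|^2e^{-V}$. If also $S_\kappa(z-e^{\Psi/2})\in W^{1,2}_0(\Omega)$, we say that $\rho$ satisfies the boundary condition \emph{up to $\kappa$}. This truncation is taken from \cite{Q}.

\begin{lemma}\label{lem:basic}\leavevmode
\begin{enumerate}
\item If $\rho_n\wto\rho$ and $\limsup\F(\rho_n)\le\F(\rho)$, then $\rho_n\to\rho$ in $L^1$.
\item If $\rho_n\wto\rho$ and $\rho_n$ satisfies the boundary condition up to $\kappa_n\to0$, then $\I(\rho)\le\liminf\I^\circ(\rho_n)$. In particular, $\I$ is lower semicontinuous.
\item Let $P$ be a probability measure, $\int\I(\rho_s)\dd P(s)<\infty$, and $\bar\rho=\int\rho_s\dd P$. Then $\bar z-e^{\Psi/2}\in W^{1,2}_0$ and $|\nabla\bar z|^2\le\int|\nabla z_s|^2\dd P$. In particular, $\I$ is convex.
\end{enumerate}
\end{lemma}

\begin{proof}
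(1) Since $\F$ is weakly lower semicontinuous, $\frac12\F(\rho_n)+\frac12\F(\rho)-\F(\frac{\rho_n+\rho}2)\to0$. Since $h''(p)=1/p$, this quantity is at least
\[
\frac18\int\frac{(\rho_n-\rho)^2}{\rho_n+\rho}\ge\frac{\|\rho_n-\rho\|_1^2}{8\|\rho_n+\rho\|_1}.
\]

(2) We may assume that $\I^\circ(\rho_n)$ is bounded. A subsequence of $S_{\kappa_n}(z_n-e^{\Psi/2})$ then converges weakly in $W^{1,2}_0$ and strongly in $L^2$. Thus $z_n$ converges in $L^2$, necessarily to $z$. It follows that $z-e^{\Psi/2}\in W_0^{1,2}$ and that $\nabla z_n\to\nabla z$ weakly in $L^2$.

(3) We have $\bar z(x)=\|z_\cdot(x)\|_{L^2(P)}$. Both claims are clear if $s\mapsto z_s-e^{\Psi/2}$ is a simple function with values in $C_c^\infty(\Omega)$. Such functions are dense in $L^2(P;W^{1,2}_0)$. Along an approximating sequence, $\bar z$ converges in $L^2$ and weakly in $W^{1,2}$, so both claims persist.
\end{proof}

\section{Properties of the transportation functionals}\label{sec:prop}

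\subsection{Linearization along plans}

\begin{lemma}\label{lem:lin}
Fix $\varphi\in\Lip(\ovom)$ and a set $K$ of bounded entropy. Uniformly over plans between elements of $K$, as $\cost(\gamma)\to0$, the mass of $\gamma$ outside $\Omega\times\Omega$ tends to zero, and
\[
\int\bigl(\varphi(y)-\varphi(x)\bigr)\dd\gamma=\int_{\Omega\times\Omega}\nabla\varphi(x)\cdot(y-x)\dd\gamma+o\bigl(\sqrt{\cost(\gamma)}\bigr).
\]
The integral on the right may be replaced by $\int_{\ovom\times\Omega}\nabla\varphi(y)\cdot(y-x)\dd\gamma$.
\end{lemma}

\begin{proof}
For every $r>0$, the mass outside $\Omega\times\Omega$ is at most $\int_{\Omega\cap\{\delta\le r\}}(\rho+\eta)+\cost(\gamma)/r^2$. Uniform integrability gives the first claim. By Cauchy--Schwarz, this part of $\gamma$ contributes $o(\sqrt{\cost(\gamma)})$ to all the integrals in question.

Let $\omega_r(x)$ be the supremum of $|\varphi(y)-\varphi(x)-\nabla\varphi(x)\cdot(y-x)|/|y-x|$ over $0<|y-x|\le r$. The square of the error on $\Omega\times\Omega$ is at most
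\[
\cost(\gamma)\Bigl(\int\omega_r^2\,\rho\dd x+4(\Lip\varphi)^2\,\cost(\gamma)/r^2\Bigr).
\]
As $r\to0$, we have $\omega_r\to0$ boundedly and a.e., so $\int\omega_r^2\rho\to0$ uniformly on $K$. The last claim follows by symmetry.
\end{proof}

\subsection{$\D_K$ is a distance}

\begin{proposition}\label{prop:DK}
Let $K$ have bounded entropy. Then $\D_K$ is a distance on $\X_K$ with values in $[0,\infty]$, and:
\begin{enumerate}
\item For fixed $\mu$ and $\varphi\in\Lip(\ovom)$, as $\D_K(\mu,\nu)\to0$,
\[
|\nu(\varphi)-\mu(\varphi)|\le\bigl(\|\nabla\varphi\|_{L^2(\rho)}+o(1)\bigr)\D_K(\mu,\nu).
\]
\item Admissible curves in $\X_K$ are absolutely continuous, with $|\dot\mu_t|^2\le\A(\rho_t,J_t)$ a.e.
\item Every absolutely continuous curve with $|\dot\mu|\in L^2(0,T)$ is admissible for some $J$ with $\A(\rho_t,J_t)=|\dot\mu_t|^2$ a.e.
\end{enumerate}
\end{proposition}

\begin{proof}
Symmetry and the triangle inequality follow by reversing, rescaling, and concatenating curves. On an admissible curve on $[0,1]$ that starts at $\mu$ and has action $\ell^2$,
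\[
|\mu_t(\varphi)-\mu(\varphi)|\le\ell\sup_s\|\nabla\varphi\|_{L^2(\rho_s)}\le C\ell\Lip\varphi.
\]
Hence $\D_K$ separates points. Moreover, $\rho_s\wto\rho$ uniformly in $s$ as $\ell\to0$, which gives (1).

Rescaling time yields $\D_K^2(\mu_s,\mu_t)\le(t-s)\int_s^t\A$. Summing the square roots over ever finer partitions gives $\D_K(\mu_s,\mu_t)\le\int_s^t\sqrt\A$, and (2) follows.

For (3) we use the duality argument of \cite[Theorem~8.3.1]{AGS}. Each function $t\mapsto\mu_t(\varphi)$ is absolutely continuous. By (1), its derivative is a.e.\ bounded by $\|\nabla\varphi\|_{L^2(\rho_t)}|\dot\mu_t|$. Consider, for partitions $(t_i)$ of $[0,T]$ and Lipschitz $\varphi_i$, the linear map
\[
\sum_i\mathbf 1_{(t_i,t_{i+1})}\nabla\varphi_i\longmapsto\sum_i(\mu_{t_{i+1}}-\mu_{t_i})(\varphi_i).
\]
It is well defined on a subspace of $L^2(\rho_t\dd x\dd t;\R^d)$ and has norm at most $\||\dot\mu|\|_{L^2}$. Let $v$ represent it and put $J\coloneqq\rho v$. Then \eqref{eq:ce} holds and $\int_0^T\A\le\int_0^T|\dot\mu|^2$. By (2), the integrands agree a.e.
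\end{proof}

\section{Proof of Theorem~\ref{thm:jko}}\label{sec:jko}

We analyze one step of the scheme, then prove a chain rule that yields uniqueness, and finally pass to the limit.

\subsection{One step of the scheme}
A step from a state with density $\rho$ amounts to finding a maximizer in
\[
M_\tau(\rho)\coloneqq\sup\Bigl\{\G(\gamma)-\frac{\cost(\gamma)}{2\tau}:\gamma\text{ is a plan from }\rho\Bigr\}\ge0.
\]
The next proposition extends results of \cite[Section~5.1]{Q} to $V\in L^\infty$. Its variations are modeled on those of \cite{FG,Mor,Q}.

\begin{proposition}\label{prop:step}
There is a unique maximizer $\gamma$. Let $\eta$ be its target density. Then $f\coloneqq\log\eta+V$ is Lipschitz, and
\begin{equation}\label{eq:EL}
x-y=\tau\nabla f(y)\quad\gamma\text{-a.e.\ on }\ovom\times\Omega,\qquad\text{so that}\quad\tau^2\I^\circ(\eta)\le\cost(\gamma).
\end{equation}
For small $\tau$, the density $\eta$ satisfies the boundary condition up to $C\tau$, and
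\begin{equation}\label{eq:apriori}
\F(\eta)+\frac{\cost(\gamma)}{4\tau}\le(1+C\tau)\F(\rho)+C\tau.
\end{equation}
The constant and the smallness of $\tau$ do not depend on $\rho$.
\end{proposition}

\begin{proof}
\emph{Step 1 (existence).} By Young's inequality,
\[
\G(\gamma)-\frac{\cost(\gamma)}{2\tau}\le\F(\rho)-\F(\eta)+L^2\tau\bigl(\|\rho\|_1+\|\eta\|_1\bigr)-\frac{\cost(\gamma)}{4\tau}.
\]
Since $h$ is superlinear, the targets $\eta_n$ of a maximizing sequence have bounded entropy. Extract weak limits of $\eta_n$ and of the restrictions of $\gamma_n$ to $\Omega\times\Omega$, $\Omega\times\bd$, and $\bd\times\Omega$. The densities $\rho,\eta_n$ put uniformly little mass near $\bd$, so each limit is concentrated on the same product set. Their sum is a plan, and it is a maximizer by lower semicontinuity of $\F$. The displayed bound, $M_\tau\ge0$, and $\|\cdot\|_1\le\F+C$ give \eqref{eq:apriori}. Strict convexity of $\F$ shows that $\eta$ is unique.

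\emph{Step 2 (potentials).} Write $k(x,y)\coloneqq|x-y|^2/(2\tau)$. Add to $\gamma$ a small uniform mass sent from a point $x\in\bd$ to a Borel subset of $\Omega$. Optimality gives
\begin{equation}\label{eq:lower}
f(y)+k(x,y)\ge\Psi(x)\qquad\text{for a.e.\ }y\in\Omega.
\end{equation}
In particular, $f$ is bounded below and $\eta>0$. Put $f\coloneqq\Psi$ on $\bd$. Differentiating along the segment from $\gamma$ to another plan $\gamma'$ from $\rho$, we find
\begin{equation}\label{eq:linmin}
\int\bigl(f(y)+k(x,y)-\Psi(x)\bigr)\dd(\gamma'-\gamma)\ge0.
\end{equation}
Let $E$ be the union of $\bd$ and the set of points of $\Omega$ at which $f$ is approximately continuous. Define $\psi(x)\coloneqq\inf_{y\in E}(f(y)+k(x,y))$ on $\Omega$, and $\psi\coloneqq\Psi$ on $\bd$. Then $\psi(x)\le f(y)+k(x,y)$ on $(\ovom\times E)\setminus(\bd\times\bd)$. We claim that equality holds $\gamma$-a.e.

On $\bd\times\Omega$, apply \eqref{eq:linmin} after deleting the part of $\gamma$ where the inequality is strict. On $\Omega\times\ovom$, note that the infimum defining $\psi$ can be restricted to a countable set. If the claim failed, there would thus be $y_0\in E$, $\eps>0$, and a set of positive $\gamma$-measure on which
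\[
f(y)+k(x,y)>f(y_0)+k(x,y_0)+\eps.
\]
If $y_0\in\bd$, redirect this mass to $y_0$. Otherwise, spread it uniformly over a set of positive measure near $y_0$ on which $f$ is close to $f(y_0)$. Either way we contradict \eqref{eq:linmin}.

\emph{Step 3 (conclusion).} Since $\eta>0$, the claim gives
\[
f(y)=\sup_{x\in\ovom}\bigl(\psi(x)-k(x,y)\bigr)\qquad\text{for a.e.\ }y\in\Omega.
\]
We use this Lipschitz representative on $\Omega$. The function $\psi|_\Omega$ is Lipschitz too. Differentiating at the points of equality yields \eqref{eq:EL}, and also $x-y=\tau\nabla\psi(x)$ $\gamma$-a.e.\ on $\Omega\times\ovom$. Hence $\eta$ determines $\gamma$.

Let $p\in\bd$ be nearest to $y\in\Omega$. By \eqref{eq:lower}, $f(y)\ge\Psi(p)-\delta^2(y)/(2\tau)$. For $x\in\Omega$ we have $\psi(x)\le\Psi(p)+k(x,p)$, so
\[
\psi(x)-k(x,y)\le\Psi(p)+\diam(\Omega)\,\delta(y)/\tau.
\]
For $x\in\bd$ we have $\psi(x)-k(x,y)\le\Psi(y)+L^2\tau/2$. Therefore $|f-\Psi|\le(1+L^2)\tau$ outside a compact subset of $\Omega$. This gives the boundary condition up to $C\tau$.
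\end{proof}

The following lemma rests on De~Giorgi's variational interpolation \cite[Section~3.1]{AGS}, which does not require a triangle inequality.

\begin{lemma}\label{lem:liminf}
If $\tau_n\to0$ and $\rho_n\wto\rho$ with bounded entropy, then
\[
\liminf_{n\to\infty}2M_{\tau_n}(\rho_n)/\tau_n\ge\I(\rho).
\]
\end{lemma}

\begin{proof}
The function $s\mapsto M_s(\rho_n)$ is nonnegative and nondecreasing. Hence at some $s_n\in(0,\tau_n)$ it has a derivative not larger than $M_{\tau_n}(\rho_n)/\tau_n$. Let $\gamma_n$ be the maximizer for $s_n$, with target $\eta_n$. Using $\gamma_n$ as a competitor for $s>s_n$ shows that this derivative is at least $\cost(\gamma_n)/(2s_n^2)\ge\I^\circ(\eta_n)/2$. By \eqref{eq:apriori}, the $\eta_n$ have bounded entropy and $\cost(\gamma_n)\to0$. Thus $\eta_n\wto\rho$, and Lemma~\ref{lem:basic}(2) applies.
\end{proof}

\subsection{Chain rule and uniqueness}

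\begin{proposition}\label{prop:chain}
Let $(\mu_t,J_t)$ be admissible on $[0,T]$, with $\int_0^T\I(\rho_t)\dd t<\infty$. Let $F\in C^2([0,\infty))$, with $F''$ of bounded support. Then, for all $s<t$,
\begin{equation}\label{eq:chainF}
\Bigl[\int_\Omega F(U_r)e^{-V}\dd x+(\mu_r)_\bd\bigl(F'(e^\Psi)\bigr)\Bigr]_{r=s}^{r=t}=\int_s^t\!\!\int_\Omega F''(U)\nabla U\cdot J.
\end{equation}
Moreover, $\rho\in C([0,T];L^1)$, the function $\Ent(\mu_t)$ is absolutely continuous, and for a.e.\ $t$
\begin{equation}\label{eq:chain}
\frac{\mathrm d}{\mathrm dt}\Ent(\mu_t)=\int_\Omega\frac{\nabla U}U\cdot J=\frac12\A\bigl(\rho,J+e^{-V}\nabla U\bigr)-\frac12\A(\rho,J)-\frac12\I(\rho).
\end{equation}
\end{proposition}

Since $V$ and $\bd$ are irregular, we regularize the curve in time only. The spatial argument is isolated in a lemma.

\begin{lemma}\label{lem:ibp}
Let $0\le z\in W^{1,2}(\Omega)$, $\xi\in L^2(\Omega;\R^d)$, and $J=z\xi$, with $\dive J\in L^1(\Omega)$. If $\varphi\in W^{1,2}_0\cap L^\infty$ and $z\nabla\varphi\in L^2$, then $\int\varphi\dive J=-\int\nabla\varphi\cdot J$.
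\end{lemma}

\begin{proof}
Let $\theta$ be smooth, equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$, and put $\theta_k\coloneqq\theta(\cdot/k)$. We claim that
\begin{equation}\label{eq:product}
\dive\bigl(\theta_k(z)J\bigr)=\theta_k(z)\dive J+\theta_k'(z)\nabla z\cdot J.
\end{equation}
Denote local mollification by $(\cdot)_\eps$. The product rule holds for the smooth functions $\zeta\coloneqq\sqrt{(z^2)_\eps+\eps}$ and $J_\eps$. By Cauchy--Schwarz, $|\nabla\zeta|^2\le(|\nabla z|^2)_\eps$ and $|J_\eps|^2\le\zeta^2(|\xi|^2)_\eps$. Hence
\[
|\theta_k'(\zeta)\nabla\zeta\cdot J_\eps|\le C\bigl(|\nabla z|^2+|\xi|^2\bigr)_\eps,
\]
and the right-hand side converges in $L^1_{\rm loc}$. Also $\theta_k'(\zeta)\nabla\zeta\cdot J_\eps\to\theta_k'(z)\nabla z\cdot J$ a.e.; on $\{z=0\}$ this is because $\theta_k'$ vanishes near $0$. Generalized dominated convergence proves \eqref{eq:product}.

The field $\theta_k(z)J$ lies in $L^2$ and has integrable divergence. So we may test \eqref{eq:product} with $\varphi$, through uniformly bounded approximations in $C_c^\infty(\Omega)$. Now let $k\to\infty$, using $|\theta_k'(z)\nabla z\cdot J|\le C|\nabla z||\xi|\mathbf 1_{\{z\ge k\}}$.
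\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:chain}]
Extend $\rho$ evenly and $J$ oddly across the times $0$ and $T$. Fix $s<t$. Mollifications of $\rho$ in time converge weakly at $s$ and $t$. By Mazur's lemma, there are smooth probability kernels $\kappa_n$, with supports shrinking to $0$, such that $\rho^n\coloneqq\kappa_n*\rho$ converges \emph{strongly} in $L^1$ at both times. Put $J^n\coloneqq\kappa_n*J$ and write $J=z\xi$, with $\xi$ square integrable in space and time. Then $\rho^n$ is $C^1$ with values in $L^1$, and $\dive J^n=-\partial_t\rho^n$. By Lemma~\ref{lem:basic}(3) and Cauchy--Schwarz,
\[
z^n-e^{\Psi/2}\in W^{1,2}_0,\qquad|\nabla z^n|^2\le\kappa_n*|\nabla z|^2,\qquad|J^n|^2\le U^n\,\kappa_n*|\xi|^2.
\]
At each time, Lemma~\ref{lem:ibp} applies to $\varphi=F'(U^n)-F'(e^\Psi)$. It gives
\[
\Bigl[\int_\Omega F(U^n)e^{-V}-F'(e^\Psi)\rho^n\Bigr]_s^t=\int_s^t\!\!\int_\Omega\bigl(F''(U^n)\nabla U^n-\nabla F'(e^\Psi)\bigr)\cdot J^n.
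\]
The left-hand side converges because $F$ is Lipschitz. On the right, $U^n$, $\nabla U^n$, and $J^n$ converge in $L^1$, hence a.e.\ along a subsequence. The nonlinear term is bounded by $C\kappa_n*(|\nabla z|^2+|\xi|^2)$, which converges in $L^1$. We pass to the limit and add \eqref{eq:ce} with $\varphi=F'(e^\Psi)$. This proves \eqref{eq:chainF}.

Next choose $F_k$ with $F_k(1)=F_k'(1)=0$ and $F_k''(p)=\chi_k(p)/p$. Here $0\le\chi_k\in C_c(0,\infty)$ increase to $1$ and equal $1$ on $[1/k,k]$. Then $F_k\uparrow h$, and $F_k'(e^\Psi)=\Psi$ for large $k$. The integral $\int h(U)e^{-V}$ differs from $\E(\rho)$ by a constant. Monotone and dominated convergence give the first identity in \eqref{eq:chain}, in integrated form. The second is the expansion of a square. By \eqref{eq:split}, $\F(\rho_t)$ is continuous, so Lemma~\ref{lem:basic}(1) gives continuity in $L^1$.
\end{proof}

\begin{corollary}\label{cor:unique}
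A weak solution is determined by $\rho_0$. It has bounded entropy on $[0,\infty)$, and its lift satisfies
\begin{equation}\label{eq:ede}
\Ent(\mu_s)-\Ent(\mu_t)=\int_s^t\I(\rho_r)\dd r.
\end{equation}
If $F\ge0$ is convex, of class $C^2$, and vanishes on the range of $e^\Psi$, then
\begin{equation}\label{eq:lyap}
\int_\Omega F(U_t)e^{-V}+\int_s^t\!\!\int_\Omega F''(U)|\nabla U|^2e^{-V}=\int_\Omega F(U_s)e^{-V}.
\end{equation}
\end{corollary}

\begin{proof}
Identity \eqref{eq:ede} is a case of \eqref{eq:chain}. Identity \eqref{eq:lyap} follows from \eqref{eq:chainF} by truncating $F''$ and using monotone convergence. A choice with $F''(p)=1/p$ for large $p$ bounds the entropy.

For uniqueness we use N.~Gigli's convexity argument \cite{Gig}. Let $\mu^1,\mu^2$ be the lifts of two solutions from the same $\mu_0$, and let $(\bar\mu,\bar J)$ be their average. By \eqref{eq:chain}, the convexity of $\A$ and $\I$, and \eqref{eq:ede},
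\[
\Ent(\bar\mu_t)\ge\Ent(\mu_0)-\frac12\int_0^t\bigl(\I(\rho^1_r)+\I(\rho_r^2)\bigr)\dd r=\frac{\Ent(\mu^1_t)+\Ent(\mu_t^2)}2.
\]
Strict convexity of $\F$ forces $\rho^1_t=\rho^2_t$.
\end{proof}

\subsection{Convergence}

\begin{proof}[Proof of Theorem~\ref{thm:jko}]
Statement (2) follows from Proposition~\ref{prop:step}. Let $\gamma^n$ be the maximizing plan from $\rho^\tau_{n\tau}$, and fix $T>0$.

\emph{Step 1 (compactness).} Iterating \eqref{eq:apriori} gives
\begin{equation}\label{eq:bounds}
\sup_{t\le T}\F(\rho^\tau_t)\le C,\qquad\sum_{n\tau\le T}\cost(\gamma^n)\le C\tau.
\end{equation}
Hence $|\mu^\tau_t(\varphi)-\mu^\tau_s(\varphi)|\le C\Lip\varphi\,\sqrt{|t-s|+\tau}$ for $s,t\le T$. By Arzel\`a--Ascoli and a diagonal argument, there are a subsequence and a weakly continuous curve $(\rho_t)$ such that $\rho^\tau_{t_\tau}\wto\rho_t$ whenever $t_\tau\to t$. By \eqref{eq:EL} and \eqref{eq:bounds}, $\int_0^T\I^\circ(\rho^\tau_{t+\tau})\dd t\le C$. Lemma~\ref{lem:basic}(2) and Fatou's lemma give $\int_0^T\I(\rho_t)\dd t\le C$.

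\emph{Step 2 (the equation).} The fields $\nabla U^\tau_{t+\tau}=2z^\tau_{t+\tau}\nabla z^\tau_{t+\tau}$ are uniformly integrable on $(0,T)\times\Omega$, by Cauchy--Schwarz. So they converge weakly in $L^1$ to $\nabla U$. By Lemma~\ref{lem:lin} and \eqref{eq:EL}, for Lipschitz $\varphi$,
\[
(\mu^\tau_{(n+1)\tau}-\mu^\tau_{n\tau})(\varphi)=-\tau\int_\Omega e^{-V}\nabla U^\tau_{(n+1)\tau}\cdot\nabla\varphi+o(1)\sqrt{\cost(\gamma^n)},
\]
uniformly in $n\le T/\tau$. By \eqref{eq:bounds}, $\sum_n\sqrt{\cost(\gamma^n)}\le C$. Summing, we find that $\mu^\tau_{t_\tau}(\varphi)$ tends to the right-hand side of \eqref{eq:lift}. Thus $\rho$ is a weak solution. Proposition~\ref{prop:chain} and Corollary~\ref{cor:unique} complete the proof of (1) and show that no subsequence is needed.

\emph{Step 3 (energy).} Each step satisfies
\begin{equation}\label{eq:discrete}
\Ent(\mu^\tau_{n\tau})-\Ent(\mu^\tau_{(n+1)\tau})=\frac{\cost(\gamma^n)}{2\tau}+M_\tau(\rho^\tau_{n\tau}).
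\end{equation}
Sum over $n$. Apply \eqref{eq:EL} and Lemma~\ref{lem:basic}(2) to the first term, and Lemma~\ref{lem:liminf} to the second. Fatou's lemma and \eqref{eq:ede} give
\[
\liminf_{\tau\to0}\bigl(\Ent(\mu_0)-\Ent(\mu^\tau_{t_\tau})\bigr)\ge\int_0^t\I(\rho_r)\dd r=\Ent(\mu_0)-\Ent(\mu_t).
\]
By \eqref{eq:split} and lower semicontinuity, $\F(\rho^\tau_{t_\tau})\to\F(\rho_t)$. Lemma~\ref{lem:basic}(1) now proves (3).

\emph{Step 4 (gradients).} Summing \eqref{eq:discrete} between two times, and using (3) and Lemma~\ref{lem:liminf}, we get
\begin{equation}\label{eq:costs}
\limsup_{\tau\to0}\sum_{n=\lfloor s/\tau\rfloor}^{\lfloor t/\tau\rfloor-1}\frac{\cost(\gamma^n)}\tau\le\int_s^t\I(\rho_r)\dd r.
\end{equation}
With \eqref{eq:EL}, this gives $\limsup\int_0^T\I^\circ(\rho^\tau_{t+\tau})\dd t\le\int_0^T\I(\rho_t)\dd t$. The weak convergence of $\nabla z^\tau_{\cdot+\tau}$ to $\nabla z$ in $L^2((0,T)\times\Omega)$ is therefore strong. Away from $t=0$, the shift can be removed by continuity of translations.

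Finally, let $t\ge\tau$ and $\I(\rho_t)<\infty$. The function $S_{C\tau}(z^\tau_t-z_t)$ belongs to $W^{1,2}$ and is dominated in absolute value by an element of $W_0^{1,2}$. Hence it belongs to $W^{1,2}_0$. The Sobolev inequality gives
\[
\|z_t^\tau-z_t\|_{2q}\le C\tau+C\|\nabla(z^\tau_t-z_t)\|_2,
\]
and (4) follows.
\end{proof}

\section{Slope formula in every dimension}\label{sec:slope}

We work with $M_\tau$, through the identity
\begin{equation}\label{eq:dual}
|\partial_\T\Ent|^2(\rho)=\limsup_{\tau\downarrow0}\frac{2M_\tau(\rho)}\tau.
\end{equation}
Its proof is that of \cite[Lemma~3.1.5]{AGS}. If $\G(\gamma)\ge\sigma\sqrt{\cost(\gamma)}>0$, then $M_\tau\ge\sigma^2\tau/2$ for $\tau=\sqrt{\cost(\gamma)}/\sigma$. Conversely, the cost of the maximizer tends to zero by \eqref{eq:apriori}, and $\G\le\sigma\sqrt\cost$ implies $\G-\cost/(2\tau)\le\sigma^2\tau/2$.

On $\{u>2\}$ we have $\frac2\tau(\log u-\frac{\delta^2}{2\tau})_+\le(\log u)^2/\delta^2$. By dominated convergence,
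\begin{equation}\label{eq:Bzero}
\int_{\{u>2\}}\frac{(\log u)^2}{\delta^2}\,\rho\dd x<\infty\quad\Longrightarrow\quad\B(\rho)=0.
\end{equation}
For the same reason, compact subsets of $\Omega$ do not contribute to $\B(\rho)$ when $\I(\rho)<\infty$.

In Sections~\ref{sec:lower} and~\ref{sec:upper} we assume that
\begin{equation}\label{eq:standing}
w-1\in W^{1,2}_0(\Omega)\qquad\text{and}\qquad(w-1)/\delta\in L^2(\Omega).
\end{equation}
Again by dominated convergence, for every $c>0$,
\begin{equation}\label{eq:layer}
\int_\Omega e^{-c\delta^2/\tau}(w-1)^2\dd x=o(\tau).
\end{equation}

\subsection{The lower bound}\label{sec:lower}
Let $\rho'\le\rho$ be any two densities. We can send $\rho-\rho'$ to nearest boundary points and move $\rho'$ by its maximizing plan. This gives
\begin{equation}\label{eq:remove}
M_\tau(\rho)\ge M_\tau(\rho')+\F(\rho)-\F(\rho')-\int_\Omega\Bigl(\frac{\delta^2}{2\tau}+L\delta\Bigr)(\rho-\rho')\dd x.
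\end{equation}

\begin{proposition}\label{prop:lower}
Under \eqref{eq:standing}, $|\partial_\T\Ent|^2(\rho)\ge\I(\rho)+\B(\rho)$.
\end{proposition}

\begin{proof}
Fix $\eps>0$. Put $s\coloneqq\delta^2/(2\tau)$ and $A\coloneqq\{u>2,\ \log u>(1+\eps)s\}$. Let $\rho'\coloneqq m$ on $A$ and $\rho'\coloneqq\rho$ elsewhere. By \eqref{eq:remove},
\[
M_\tau(\rho)\ge M_\tau(\rho')+\int_A\bigl(\log u-(1+\eps)s\bigr)\rho+\int_A(\eps s-C)\rho.
\]
The last integrand is negative only where $s<C/\eps$, and $\rho\le C(w-1)^2$ on $A$. By \eqref{eq:layer}, the last integral is at least $-o(\tau)$. Moreover, $\rho'\to\rho$ in $L^1$ as $\tau\to0$. Lemma~\ref{lem:liminf} and \eqref{eq:dual} give $|\partial_\T\Ent|^2\ge\I+\B/(1+\eps)$.
\end{proof}

\subsection{The upper bound}\label{sec:upper}
In place of geodesic convexity we use explicit dual potentials, obtained by averaging $w$ at the scale $\sqrt\tau$. Let $a,b$ be positive continuous functions on $\ovom$. Young's inequality $h(p)\ge p\log b-b+1$ gives, for every density $\eta$,
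\begin{equation}\label{eq:weakdual}
\begin{gathered}
\F(\rho)-\F(\eta)\le\Gamma(a,b)+\int_\Omega\rho\log a-\int_\Omega\eta\log b,\\
\Gamma(a,b)\coloneqq\int_\Omega\Bigl(u\log\frac ua-u+b\Bigr)m\dd x.
\end{gathered}
\end{equation}

\begin{proposition}\label{prop:pot}
Assume \eqref{eq:standing} and fix $\lambda\in(0,1]$. For each $\tau>0$ there is a positive Lipschitz function $a$ on $\ovom$, with $a=1$ on $\bd$ and $\log a\le\delta^2/(2\lambda\tau)$, such that the function
\[
b(y)\coloneqq\max_{x\in\ovom}a(x)\,e^{-|x-y|^2/(2\tau)}
\]
satisfies
\[
\limsup_{\tau\downarrow0}\frac{2\Gamma(a,b)}\tau\le4\int_\Omega|\nabla w|^2m\dd x+\lambda\B(\rho).
\]
\end{proposition}

\begin{proof}
Extend $w$ by $1$ outside $\Omega$. Put $r\coloneqq\sqrt\tau$ and $g\coloneqq|\nabla w|$. Let $g^*\in L^2(\R^d)$ be the Hardy--Littlewood maximal function of $g$, and let $w_\varrho(y)$ be the average of $w$ on $B(y,\varrho)$. Define
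\begin{gather*}
\bar w\coloneqq\max\{w_r,r^2\},\qquad\chi\coloneqq\min\{1,(\delta/r-1)_+\},\qquad\alpha\coloneqq1+\chi(\bar w-1),\\
s\coloneqq\frac{\delta^2}{2\lambda\tau},\qquad a\coloneqq\min\{\alpha^2,e^s\}.
\end{gather*}
This $a$ has the required pointwise properties. Write $\ee(p|q)\coloneqq p\log(p/q)-p+q$, and recall that
\[
(\sqrt p-\sqrt q)^2\le\ee(p|q)\le(p-q)^2/q.
\]
Up to the factor $m$, the integrand of $\Gamma(a,b)$ is
\[
\bigl[\ee(u|a)+\alpha^2-a\bigr]+\bigl[b-\alpha^2\bigr].
\]

\emph{Step 1 (averaging error).} We show that $D\coloneqq\ee(u|\bar w^2)$ has integral $o(\tau)$. We have $\partial_\varrho w_\varrho(y)=\fint_{B(0,1)}\nabla w(y+\varrho\xi)\cdot\xi\dd\xi$. At common Lebesgue points of $w$ and $\nabla w$, this yields
\[
|w-w_\varrho|\le\varrho g^*\quad\text{for all }\varrho>0,\qquad w-w_r=o(r).
\]
Where $w\le2\bar w$, we have $D\le9(w-\bar w)^2\le9(|w-w_r|+r^2)^2$.

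Where $w>2\bar w$, we choose the radius in the manner of L.~Hedberg \cite{Hed}. Let $\varrho\coloneqq r(2\bar w/w)^{1/d}<r$. Then $w_\varrho\le(r/\varrho)^dw_r\le w/2$, so $w\le2\varrho g^*$. Therefore
\[
D\le2w^2\log(w/\bar w)\le Cw^2(w/\bar w)^{2/d}\le Cr^2(g^*)^2.
\]
Thus $D/r^2\le C(1+g^*)^2$ for $r\le1$. At a.e.\ point, the first case holds for all small $r$, so $D/r^2\to0$. Dominated convergence proves the claim.

Fix $\eps\in(0,\frac12)$ and set
\[
\theta\coloneqq e^{-\eps\delta^2/(4\tau)},\qquad Y\coloneqq D+\theta(w-1)^2+\theta(\bar w-1)^2.
\]
Since $(w-\bar w)^2\le D$, Step~1 and \eqref{eq:layer} give $\int_\Omega Y=o(\tau)$.

\emph{Step 2 (the term $b-\alpha^2$).} Let $x\ne y$ and $t\coloneqq|x-y|/r$. Young's inequality gives
\[
\alpha^2(x)e^{-t^2/2}\le\alpha^2(y)+\frac{(\alpha(x)-\alpha(y))^2}{e^{t^2/2}-1}.
\]
Moreover,
\[
|\alpha(x)-\alpha(y)|\le|\bar w(x)-\bar w(y)|+t\,\mathbf 1_{\{\delta(y)<(2+t)r\}}|\bar w(y)-1|,
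\]
and, since $|\nabla\bar w|$ is bounded by the average of $g$ on balls of radius $r$,
\[
\frac{|\bar w(x)-\bar w(y)|}{tr}\le g(y)+(1+t)^d\fint_{B(y,(1+t)r)}|g-g(y)|\eqqcolon g_{r,t}(y).
\]
The factor $\beta(t)\coloneqq t/\sqrt{e^{t^2/2}-1}$ satisfies $\beta^2\le2$ and $\beta^2\le Ce^{-t^2/4}$. In particular, $\beta^2(t)\le C\theta(y)$ if $\delta(y)<(2+t)r$. Since $a\le\alpha^2$, we obtain
\[
\sqrt{(b-\alpha^2)_+}\le r\sup_{t>0}\beta(t)g_{r,t}+C\sqrt Y.
\]
The supremum is at most $Cg^*$ a.e. By the decay of $\beta$, its upper limit as $r\to0$ is at most $\sqrt2\,g$ at Lebesgue points of $g$. By Minkowski's inequality and the reverse Fatou lemma,
\[
\limsup_{\tau\downarrow0}\frac1\tau\int_\Omega(b-\alpha^2)\,m\le2\int_\Omega g^2m.
\]

\emph{Step 3 (the remaining term).} We claim that
\begin{equation}\label{eq:claim}
\ee(u|a)+\alpha^2-a\le\mathbf 1_{\{u>2\}}\,u\bigl(\log u-(1-\eps)s\bigr)_++CY.
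\end{equation}

Suppose $\delta\ge2r$. Then $\alpha=\bar w$ and $s\ge2$, and the left-hand side equals $D+u(\log\bar w^2-s)_+$. We may assume $\bar w^2>e^s$, so that $\bar w^2\le C(\bar w-1)^2$. Using $u\log_+(q/u)\le q$ with $q=\bar w^2e^{-\eps s}$, we get
\[
u(\log\bar w^2-s)_+\le u\bigl(\log u-(1-\eps)s\bigr)_++\bar w^2e^{-\eps s}.
\]
The last term is at most $CY$. The one before it vanishes if $u\le2$, because $(1-\eps)s\ge1$.

Suppose $\delta<2r$. Then $\theta\ge c$ and $s\le2/\lambda$. Since $a$ lies between $1$ and $\bar w^2$, convexity of $\ee(u|\cdot)$ gives $\ee(u|a)\le D+h(u)$. If $u\le2$, then $h(u)\le C(w-1)^2$. If $u>2$, then
\[
h(u)\le u\log u\le u\bigl(\log u-(1-\eps)s\bigr)_++C(w-1)^2.
\]
Finally, $\alpha^2>a$ forces $\chi>0$, hence $s\ge\frac12$ and $\bar w^2\ge\alpha^2\ge e^{1/2}$. In that case $\alpha^2\le C(\bar w-1)^2$. This proves \eqref{eq:claim}.

Integrating \eqref{eq:claim} against $m$ and adding Step~2, we find
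\[
\limsup_{\tau\downarrow0}\frac{2\Gamma(a,b)}\tau\le4\int_\Omega g^2m+\frac\lambda{1-\eps}\B(\rho).
\]
The functions $a,b$ do not depend on $\eps$, so we may let $\eps\to0$.
\end{proof}

To bring in $\Psi$, we first subtract an almost tangent linear functional from $\F$. For $\varphi\in C_c^\infty(\Omega)$, let $\F_\varphi$ and $\Gamma_\varphi$ be defined with $me^\varphi$ in place of $m$. Then
\begin{equation}\label{eq:tilt}
\Ent(\mu)=\F_\varphi(\rho)+\mu(\Psi+\varphi)+\text{constant}.
\end{equation}
This replacement turns $w$ into $we^{-\varphi/2}$. It affects neither \eqref{eq:standing} nor $\B(\rho)$. It turns $4\int|\nabla w|^2m$ into $N_\varphi$, where
\begin{equation}\label{eq:N}
N_\varphi\coloneqq\int_\Omega|2\nabla w-w\nabla\varphi|^2m,\qquad\|\nabla(\Psi+\varphi)\|_{L^2(\rho)}\le\sqrt{\I(\rho)}+\sqrt{N_\varphi}.
\end{equation}
Density statements like the next one are familiar from the theory of Markov uniqueness; see \cite{CF}.

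\begin{lemma}\label{lem:dense}
The infimum of $N_\varphi$ over $\varphi\in C^\infty_c(\Omega)$ is zero.
\end{lemma}

\begin{proof}
Let $\xi\in L^2(\Omega;\R^d)$ be orthogonal to every $w\nabla\varphi$, so that $\dive(w\xi)=0$. Apply Lemma~\ref{lem:ibp} with $z=w$ to the truncation of $\log w$ at the levels $\pm\log k$. It gives $\int_{\{1/k<w<k\}}\nabla w\cdot\xi=0$. Letting $k\to\infty$, we see that $\xi$ is orthogonal to $\nabla w$.
\end{proof}

\begin{proposition}\label{prop:upper}
Under \eqref{eq:standing}, $|\partial_\T\Ent|^2(\rho)\le\I(\rho)+\B(\rho)$.
\end{proposition}

\begin{proof}
Fix $\eps\in(0,\frac12)$ and $\varphi\in C_c^\infty(\Omega)$, and put $P\coloneqq\sqrt{\I(\rho)}+\sqrt{N_\varphi}$. Let $\gamma$ be the maximizer for $M_\tau(\rho)$, with target $\eta$. Split its cost as $\cost=\cost_1+\cost_2$, the contributions of $\ovom\times\Omega$ and $\Omega\times\bd$.

Apply Proposition~\ref{prop:pot} to $\F_\varphi$, with $\tau/\eps$ in place of $\tau$ and $\lambda=\eps/(1-\eps)$. Then $\log a(x)-\log b(y)\le\eps|x-y|^2/(2\tau)$ and $\log a\le(1-\eps)\delta^2/(2\tau)$. So \eqref{eq:weakdual} gives
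\[
\F_\varphi(\rho)-\F_\varphi(\eta)\le\Gamma_\varphi(a,b)+\frac{\eps\,\cost_1+(1-\eps)\cost_2}{2\tau}.
\]
By \eqref{eq:apriori}, Lemma~\ref{lem:lin} applies to $\gamma$. With \eqref{eq:N}, it shows that the linear term in \eqref{eq:tilt} decreases by at most $P\sqrt{\cost_1}+o(1)\sqrt\cost$. Hence
\begin{align*}
M_\tau(\rho)&\le\Gamma_\varphi(a,b)+\Bigl(P\sqrt{\cost_1}-\frac{1-2\eps}{2\tau}\cost_1\Bigr)+\Bigl(o(1)\sqrt\cost-\frac\eps{2\tau}\cost\Bigr)\\
&\le\Gamma_\varphi(a,b)+\frac{\tau P^2}{2(1-2\eps)}+o(\tau).
\end{align*}
By \eqref{eq:dual},
\[
|\partial_\T\Ent|^2(\rho)\le\frac{N_\varphi}\eps+\frac{\B(\rho)}{1-\eps}+\frac{P^2}{1-2\eps}.
\]
Let $N_\varphi\to0$, and then $\eps\to0$.
\end{proof}

\subsection{When the slope is the Fisher information}
We use the following known characterization; see \cite{Anc} and \cite{KS}. \emph{A bounded open set $\Omega\subset\R^2$ is a Hardy set if and only if its complement is uniformly perfect.} The latter means that, for some $\Lambda>1$, no annulus $\{r\le|x-x_0|\le\Lambda r\}$ with $r>0$ and $x_0\notin\Omega$ is contained in $\Omega$.

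\begin{proof}[Proof of Theorem~\ref{thm:slope}]
\emph{Step 1 (Statements (1) and (2)).} Lemma~\ref{lem:liminf} and \eqref{eq:dual} give $|\partial_\T\Ent|^2\ge\I$ for every density. Together with Propositions~\ref{prop:lower} and~\ref{prop:upper}, this proves (2).

If $\I(\rho)<\infty$, choose $g_n\in C_c^\infty(\Omega)$ converging to $w-1$ in $W^{1,2}_0$, and let $\rho_n\coloneqq m(1+g_n)^2$. Then $\rho_n\to\rho$ in $L^1$. By (2) and \eqref{eq:Bzero}, $|\partial_\T\Ent|^2(\rho_n)=\I(\rho_n)\to\I(\rho)$. Since $\I$ is lower semicontinuous, (1) follows.

\emph{Step 2 (Hardy sets with $d\le2$).} Let $g\coloneqq w-1\in W_0^{1,2}$. On $\{u>2\}$ we have $\rho(\log u)^2\le Cg^4$. By \eqref{eq:Bzero}, it suffices to show that $g^2/\delta\in L^2$. If $d=1$, this holds because $g$ is bounded. If $d=2$, the embedding $W^{1,1}_0\subset L^2$ and Hardy's inequality give
\[
\|g^2/\delta\|_2\le C\bigl(\|\nabla g\|_2\|g/\delta\|_2+\|g/\delta\|_2^2\bigr)\le C\|\nabla g\|_2^2,
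\]
first for $g\in C_c^\infty(\Omega)$ and then by density.

\emph{Step 3 (counterexamples).} Suppose that $r_n\to0$, $H_n\to\infty$, and that there are sets $A_n\subset\Omega$ with
\[
|A_n|\ge cr_n^d,\qquad\delta\le3r_n\ \text{ and }\ w\ge H_n\ \text{ on }A_n.
\]
Let $\gamma_n$ send $(\rho-m)\mathbf 1_{A_n}$ to nearest boundary points and leave the rest in place. Put $\mathsf m_n\coloneqq\int_{A_n}\rho\ge cH_n^2r_n^d$. Then $\cost(\gamma_n)\le9r_n^2\mathsf m_n\to0$ and $\G(\gamma_n)\ge\mathsf m_n(2\log H_n-C)$. So
\begin{equation}\label{eq:ratio}
|\partial_\T\Ent|(\rho)\ge c\limsup_{n\to\infty}H_nr_n^{d/2-1}\log H_n.
\end{equation}

Let $d\ge3$. For large $n$, take $r_n\coloneqq e^{-n^3}$, $H_n\coloneqq n^{-2}r_n^{1-d/2}$, and $x_n\in\Omega$ with $\delta(x_n)=2r_n$. Set
\begin{equation}\label{eq:bumps}
w\coloneqq1+\sum_n2H_n\bigl(1-|x-x_n|/r_n\bigr)_+,\qquad A_n\coloneqq B(x_n,r_n/2).
\end{equation}
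The gradient of the $n$-th summand has $L^2$ norm $Cn^{-2}$. So $\rho\coloneqq mw^2$ has $\I(\rho)<\infty$. The quantity in \eqref{eq:ratio} is at least $cn$.

Let $d=2$, and suppose that $\Omega$ is not a Hardy set. There are $x_n\notin\Omega$ and $r_n>0$ such that
\[
\{e^{-n^6}r_n\le|x-x_n|\le e^{n^6}r_n\}\subset\Omega.
\]
As $\Omega$ is bounded, $r_n\to0$. Set
\[
w\coloneqq1+\sum_nn\Bigl(1-n^{-6}\Bigl|\log\frac{|x-x_n|}{r_n}\Bigr|\Bigr)_+,\qquad A_n\coloneqq\{r_n<|x-x_n|<2r_n\}.
\]
Again the gradient of the $n$-th summand has norm $Cn^{-2}$. Now \eqref{eq:ratio} applies with $H_n=n/4$, and the slope is infinite.
\end{proof}

\begin{remark}\label{rmk:sticky}
Let $\Omega$ be smooth and convex, with surface measure $\sigma$. Conjecture~2 of \cite{CMS} concerns the entropy relative to $\mathrm dx+\sigma$ on probability measures on $\ovom$, with the classical Wasserstein distance. It predicts that, when the traces match, the squared slope is the sum of the bulk and boundary Fisher informations.

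For $d\ge3$, take $w$ from \eqref{eq:bumps} and the measure $w^2\dd x+\sigma$; normalizing it only changes constants. The predicted value is finite. Move the excess $(w^2-1)\mathbf 1_{A_n}$, of mass $\mathsf m_n\asymp H_n^2r_n^d$, uniformly onto $\bd\cap B(x_n,3r_n)$. The distance is at most $Cr_n\sqrt{\mathsf m_n}$. The entropy falls by at least
\[
\mathsf m_n\bigl(2\log H_n-1-\log(1+CH_n^2r_n)\bigr)\ge cn^3\mathsf m_n.
\]
The quotient is at least $cn$. So the slope is infinite, and that conjecture fails for $d\ge3$.
\end{remark}

\section{Proof of Theorem~\ref{thm:gf}}\label{sec:gf}

\subsection{Maximal slope with respect to $\sqrt\I$}

\begin{proof}[Proof of Statement (1)]
By Proposition~\ref{prop:DK}, $\D_K$ is a distance. Consider an absolutely continuous curve with $\int(|\dot\mu|^2+\I)<\infty$. Proposition~\ref{prop:DK}(3) and \eqref{eq:chain} give $|\frac{\mathrm d}{\mathrm dt}\Ent|\le\sqrt\I\,|\dot\mu|$. A curve with only $\int\sqrt\I\,|\dot\mu|<\infty$ reduces to this case. Indeed, parametrize it by arc length, and then by the new time $\int_0^t(1+\sqrt\I)^{-1}$. Its speed becomes $1+\sqrt\I$, which is square integrable in the new time. Thus $\sqrt\I$ is a strong upper gradient.

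The lift of the solution satisfies $|\dot\mu_t|^2\le\I(\rho_t)$, by Proposition~\ref{prop:DK}(2). By \eqref{eq:ede}, it is a curve of maximal slope.

Conversely, let $(\nu_t)$ be a curve of maximal slope from $\mu_0$, with densities $\eta_t$. Then $\int_0^T(|\dot\nu_t|^2+\I(\eta_t))\dd t<\infty$ for all $T$. Proposition~\ref{prop:DK}(3) provides a flux $J$ with $\int_0^T\A\le\int_0^T|\dot\nu|^2$. By Proposition~\ref{prop:chain}, $\Ent(\nu_t)$ is absolutely continuous, so
\[
\Ent(\nu_T)-\Ent(\mu_0)\le-\frac12\int_0^T\bigl(\A(\eta_t,J_t)+\I(\eta_t)\bigr)\dd t.
\]
Comparison with \eqref{eq:chain} gives $J=-e^{-V}\nabla(\eta e^V)$. Hence $\eta$ is the weak solution and $\nu$ is its lift.
\end{proof}

\subsection{Maximal slope with respect to the descending slope}

\begin{lemma}\label{lem:flow}
On a Hardy set, the weak solution satisfies $\B(\rho_t)=0$ for a.e.\ $t$.
\end{lemma}

\begin{proof}
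Let $\vartheta\coloneqq\max e^\Psi$. Use \eqref{eq:lyap} with $F=0$ on $[0,\vartheta]$ and $F''(p)=\log_+^2(p/\vartheta)/p$. Its right-hand side is finite whenever $\I(\rho_s)<\infty$, since then $\rho_s\in L^q$ for some $q>1$. Hence, for a.e.\ $t$, we have $\I(\rho_t)<\infty$ and $Q'(z_t)\nabla z_t\in L^2$, where
\[
Q(p)\coloneqq\int_0^p\log_+(q^2/\vartheta)\dd q.
\]
Apply Hardy's inequality to $Q(\min\{z_t,k\})\in W_0^{1,2}$ and let $k\to\infty$. This gives $Q(z_t)/\delta\in L^2$. On $\{u>2\}$ we have $\rho(\log u)^2\le C\bigl(Q^2(z)+(w-1)^2\bigr)$, so \eqref{eq:Bzero} applies.
\end{proof}

\begin{lemma}\label{lem:DKupper}
If $\mu\in\X_K$ satisfies \eqref{eq:standing} and $\B(\rho)=0$, then $|\partial_{\D_K}\Ent|^2(\mu)\le\I(\rho)$.
\end{lemma}

\begin{proof}
Fix $\varphi\in C_c^\infty(\Omega)$ and $N>N_\varphi$. Let $(\mu_t,J_t)_{t\in[0,1]}$ join $\mu$ to a state with density $\eta$, with action $\ell^2>0$. Take $a,b$ from Proposition~\ref{prop:pot} for $\F_\varphi$, with $\lambda=1$ and $\tau\coloneqq\ell/\sqrt N$. We interpolate by the Hopf--Lax formula:
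\[
\phi_t(y)\coloneqq\max_{x\in\ovom}\Bigl(\log a(x)-\frac{|x-y|^2}{2\tau t}\Bigr),\qquad\phi_0\coloneqq\log a.
\]
This function is Lipschitz on $[0,1]\times\ovom$. It satisfies $\phi_1=\log b$, and $\partial_t\phi=\frac\tau2|\nabla\phi|^2$ a.e.\ in $(0,1)\times\Omega$. It vanishes on $\bd$, because $a=1$ there and $\log a\le\delta^2/(2\tau)$. By truncation and mollification, it can be used as a test function in the continuity equation. Thus
\[
\int\eta\log b-\int\rho\log a=\int_0^1\!\!\int_\Omega\Bigl(\frac\tau2|\nabla\phi_t|^2\rho_t+\nabla\phi_t\cdot J_t\Bigr)\ge-\frac{\ell^2}{2\tau}.
\]
For small $\ell$, \eqref{eq:weakdual} now gives
\[
\F_\varphi(\rho)-\F_\varphi(\eta)\le\frac{\tau N}2+\frac{\ell^2}{2\tau}=\sqrt N\,\ell.
\]
By \eqref{eq:tilt}, \eqref{eq:N}, and Proposition~\ref{prop:DK}(1), the slope is at most $\sqrt{\I(\rho)}+2\sqrt N$. Lemma~\ref{lem:dense} allows $N\to0$.
\end{proof}

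\begin{proof}[Proof of Statement (2)]
In view of (1), it suffices to show that $|\partial_{\D_K}\Ent|\ge\sqrt\I$ on $\X_K$, with equality at $\mu_t$ for a.e.\ $t$.

\emph{Step 1 (inequality $\ge$).} Start the solution at an arbitrary $\nu\in\X_K$, and call it $(\nu_t)$, with densities $\eta_t$. It stays in $\X_K$ for a short time. In case (a), this follows from the continuity of $\F(\eta_t)$ and of $\eta_t$ in $L^1$. In case (b), it stays there forever: use \eqref{eq:lyap} with an $F$ that vanishes exactly on $[e^{-R},e^R]$. By \eqref{eq:ede} and Proposition~\ref{prop:DK}(2),
\[
\Ent(\nu)-\Ent(\nu_t)=\int_0^t\I(\eta_s)\dd s\ge\inf_{s\le t}\sqrt{\I(\eta_s)}\;\D_K(\nu,\nu_t).
\]
Let $t\to0$ and use the lower semicontinuity of $\I$. If $\I(\eta_0)>0$, the left-hand side is positive, so $\nu_t\neq\nu$.

\emph{Step 2 (inequality $\le$).} In case (a), combine Lemmas~\ref{lem:flow} and~\ref{lem:DKupper}.

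In case (b), let $\mu\in\X_K$ have $\I(\rho)<\infty$. Then $\log u\in W^{1,2}_0$. Admissible curves in $\X_K$ have square integrable fluxes, so $\log u$ is a valid test function. For such a curve from $\mu$ to $\nu$, with densities $\eta_t$ and action $\ell^2$, convexity of $\F$ gives
\[
\Ent(\mu)-\Ent(\nu)\le-\int_0^1\!\!\int_\Omega\nabla\log U\cdot J_t\le\ell\,\sup_t\|\nabla\log U\|_{L^2(\eta_t)}.
\]
As $\ell\to0$, we have $\eta_t\to\rho$ weakly-$*$ in $L^\infty$, uniformly in $t$. So the supremum tends to $\sqrt{\I(\rho)}$.
\end{proof}

\subsection{The Figalli--Gigli distance}

\begin{proof}[Proof of Statement (3)]
Let $\Psi=0$, and at first let $\Omega$ be arbitrary. A curve of maximal slope for $|\partial_{Wb_2}\E|$ has bounded entropy, by lower semicontinuity. Lemma~\ref{lem:lin} gives the analogue of Proposition~\ref{prop:DK}(1) for $Wb_2$ and $\varphi\in C_c^\infty(\Omega)$. The duality argument of that proposition then produces a flux whose action on $[0,T]$ is at most the integral of the squared speed. Since $|\partial_{Wb_2}\E|^2\ge\I$, we can lift the curve and argue as for Statement (1). So the curve is the weak solution. Comparison with \eqref{eq:ede} further shows that
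\begin{equation}\label{eq:necessary}
|\partial_{Wb_2}\E|^2(\rho_t)=\I(\rho_t)\qquad\text{for a.e.\ }t.
\end{equation}

Conversely, the triangle inequality and \eqref{eq:costs} give $Wb_2^2(\rho_s,\rho_t)\le(t-s)\int_s^t\I$. So the weak solution is absolutely continuous, with speed at most $\sqrt\I$. It is therefore a curve of maximal slope whenever \eqref{eq:necessary} holds. On a Hardy set this is the case, by Theorem~\ref{thm:slope} and Lemma~\ref{lem:flow}.

Finally, let $\Omega$ be the punctured disc, $V=0$, and $\rho_0=2$. A point has zero capacity in $\R^2$. Hence $\rho_t$ is the classical solution of the heat equation in the full disc with boundary value $1$, and $\rho_t(0)>1$. Fix $t>0$ and use \eqref{eq:remove} with $\rho'\coloneqq\min\{\rho_t,e^{|x|^2/(2\tau)}\}$. For small $\tau$ it gives
\[
M_\tau(\rho_t)\ge M_\tau(\rho')+\int_\Omega\ee(\rho_t|\rho')\dd x\ge M_\tau(\rho')+c\tau,
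\]
with $c>0$ depending on $t$. By Lemma~\ref{lem:liminf} and \eqref{eq:dual}, the identity in \eqref{eq:necessary} fails for every $t>0$.
\end{proof}

\appendix

\section{The restriction on the densities cannot be dropped}\label{sec:app}

\begin{proposition}
Let $\Omega=(0,1)^d$ with $d\ge2$. There are two distinct states that can be joined by admissible curves on $[0,1]$ of arbitrarily small action.
\end{proposition}

\begin{proof}
Start at a state $\mu$ with density $1$. Fix a nonzero $\zeta\in C_c^\infty(0,1)$ and let $S\coloneqq\{x_d<\eps\}$. We use three stages of unit duration. In the first,
\[
\rho_t=1+t^2\eps^{-2}\mathbf 1_S,\qquad J_t=2t\eps^{-2}(\eps-x_d)_+e_d.
\]
In the second, the density is constant in time and the flux is the divergence-free field
\[
J=\eps^{-1}\mathbf 1_S\bigl(\zeta(x_1)e_1+\zeta'(x_1)(\eps-x_d)e_d\bigr).
\]
The third stage reverses the first. Each stage has action at most $C\eps$. The final state is $\mu-\zeta'(x_1)\mathscr H^{d-1}|_{\bd\cap\{x_d=0\}}$, which does not depend on $\eps$. It remains to rescale time.
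\end{proof}

\begin{thebibliography}{99}

\bibitem{AGS} L.~Ambrosio, N.~Gigli, and G.~Savar\'e, \emph{Gradient flows in metric spaces and in the space of probability measures}, 2nd ed., Birkh\"auser, Basel, 2008.

\bibitem{Anc} A.~Ancona, On strong barriers and an inequality of Hardy for domains in $\R^n$, \emph{J. London Math. Soc. (2)} 34 (1986), 274--290.

\bibitem{BB} J.-D.~Benamou and Y.~Brenier, A computational fluid mechanics solution to the Monge--Kantorovich mass transfer problem, \emph{Numer. Math.} 84 (2000), 375--393.

\bibitem{CFM} J.-B.~Casteras, M.~Flaim, and L.~Monsaingeon, Entropy and Fisher information in non-convex domains: one chain to rule them all, arXiv:2512.05826.

\bibitem{CMS} J.-B.~Casteras, L.~Monsaingeon, and F.~Santambrogio, Sticky-reflecting diffusion as a Wasserstein gradient flow, \emph{J. Math. Pures Appl.} 199 (2025), 103721.

\bibitem{CF} P.~Cattiaux and M.~Fradon, Entropy, reversible diffusion processes, and Markov uniqueness, \emph{J. Funct. Anal.} 138 (1996), 243--272.

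\bibitem{EM} M.~Erbar and G.~Meglioli, Gradient flow for a class of diffusion equations with Dirichlet boundary data, arXiv:2408.05987.

\bibitem{FG} A.~Figalli and N.~Gigli, A new transportation distance between non-negative measures, with applications to gradients flows with Dirichlet boundary conditions, \emph{J. Math. Pures Appl.} 94 (2010), 107--130.

\bibitem{Gig} N.~Gigli, On the heat flow on metric measure spaces: existence, uniqueness and stability, \emph{Calc. Var. Partial Differential Equations} 39 (2010), 101--120.

\bibitem{Gw} M.~Gw\'o\'zd\'z, Sharp continuity moduli for Dirichlet heat flow in boundary-reservoir transport metrics, arXiv:2607.16874.

\bibitem{Hed} L.~I.~Hedberg, On certain convolution inequalities, \emph{Proc. Amer. Math. Soc.} 36 (1972), 505--510.

\bibitem{JKO} R.~Jordan, D.~Kinderlehrer, and F.~Otto, The variational formulation of the Fokker--Planck equation, \emph{SIAM J. Math. Anal.} 29 (1998), 1--17.

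\bibitem{KKS} D.~Kim, D.~Koo, and G.~Seo, A gradient flow for the porous medium equations with Dirichlet boundary conditions, arXiv:2212.06092.

\bibitem{KS} R.~Korte and N.~Shanmugalingam, Equivalence and self-improvement of $p$-fatness and Hardy's inequality, and association with uniform perfectness, \emph{Math. Z.} 264 (2010), 99--110.

\bibitem{LS} J.~Lierl and K.-T.~Sturm, Neumann heat flow and gradient flow for the entropy on non-convex domains, \emph{Calc. Var. Partial Differential Equations} 57 (2018), Paper No.~25.

\bibitem{Mor} J.~Morales, A new family of transportation costs with applications to reaction-diffusion and parabolic equations with boundary conditions, \emph{J. Math. Pures Appl.} 112 (2018), 41--88.

\bibitem{Q} F.~Quattrocchi, Variational structures for the Fokker--Planck equation with general Dirichlet boundary conditions, \emph{Calc. Var. Partial Differential Equations} 65 (2026), Paper No.~23; arXiv:2403.07803.

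\end{thebibliography}
\end{document}
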